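\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumitem}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{claim}[theo]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\BB}{\mathbb B}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\renewcommand{\SS}{\mathbb S}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\cY}{\mathcal Y}
\newcommand{\PID}{\mathrm{PID}}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title[Trees and gaps under CH]{Trees and gaps under the Continuum Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lopez and Todorcevic separated two conditions, $S$ and $T$, under which an $(\omega_1,\omega_1)$-gap in $\mathcal P(\omega)/{\rm Fin}$ can be filled without collapsing $\omega_1$. Their model has no Suslin towers, which is impossible under CH. We show that even GCH is consistent with the existence of an S-gap and the absence of T-gaps. More generally, we determine which combinations of Suslin trees, S-gaps and T-gaps can exist under GCH: the only restriction is that a T-gap is an S-gap. The proofs use a P-ideal dichotomy relative to a fixed ccc poset, which we force without adding reals.
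\end{abstract}

\maketitle

\section{Introduction}

An $(\omega_1,\omega_1)$-gap that can be filled by an $\omega_1$-preserving forcing is called an \emph{S-gap}. Lopez and Todorcevic \cite{LT} studied the stronger notion of a \emph{T-gap}. They obtained a Suslin tree and a T-gap from a 3-capturing construction scheme, and hence from $\diamondsuit$. They also built a model with an S-gap and no T-gap. Both halves of a T-gap are Suslin towers in the sense of Borodulin-Nadzieja and Chodounsk\'y \cite{BC}, and the finite support iteration of \cite{LT} works by destroying Suslin towers. Such towers exist under CH \cite{vDK}, and even under $\mathfrak b=\omega_1$ (see \cite{BC}). This leaves the possibility that CH, perhaps with the help of a Suslin tree, turns an S-gap into a T-gap. We show that it does not. All terms are defined in Section~2, and all consistency results are relative to ZFC alone.

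\begin{theo}\label{main}
There is a model of GCH in which there is an S-gap, and each half of every gap is the left half of a Hausdorff gap. In particular, no half of a gap is a Suslin tower, and there are no T-gaps. The model can be chosen with or without Suslin trees.
\end{theo}

By the results just quoted, one can neither add $\diamondsuit$ to this statement nor remove the remaining Suslin towers. The same method gives all possible combinations of the three kinds of objects considered in \cite{LT}.

\begin{theo}\label{six}
Consider the statements ``there is a Suslin tree'', ``there is an S-gap'' and ``there is a T-gap''. Each of the six assignments of truth values in which the third statement implies the second is consistent with GCH.
\end{theo}

All three statements hold under $\diamondsuit$. All three fail under the P-ideal dichotomy, which Abraham and Todorcevic \cite{AT} proved consistent with CH. Between these extremes, the closest result we know is due to Hirschorn. By adding a random real to the model of \cite{AT}, he obtained CH with an S-gap and no Suslin tree (see \cite{H1} and the introduction of \cite{H2}). Our models come from a version $\PID(\BB)$ of the dichotomy that spares a prescribed ccc poset $\BB$.

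\begin{theo}\label{pid}
Assume GCH and let $\BB$ be a GN poset of size at most $\aleph_1$. There is a proper $\aleph_2$-cc forcing that adds no reals and forces GCH, $\PID(\BB)$, and that $\BB$ is still a GN poset.
\end{theo}

The iterands are a modification of the posets of \cite{AT}, in which the side conditions are now $\BB$-names. Relativizing an axiom to a ccc poset is familiar in the case of a Suslin tree \cite{LaT}, and Abraham and Shelah \cite{AS} preserved chosen Suslin trees in iterations adding no reals. Our limit step follows the pattern of Miyamoto's preservation theorem for Suslin trees \cite{Miy}; compare also \cite{RZ}. The step that eliminates T-gaps is Proposition~\ref{key}. For a suitable S-gap, it gives each half of every gap a new partner, from which the poset filling the S-gap cannot separate it.

\section{Preliminaries}

We write $q\le p$ when $q$ is the stronger condition. ``Almost all'' means all but finitely many, and $\subseteq^*$ is inclusion modulo a finite set.

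\subsection{Gaps and towers}
A \emph{tower} is a $\subseteq^*$-increasing $\omega_1$-sequence of infinite subsets of $\omega$. A \emph{pre-gap} is a sequence $(a_\alpha,b_\alpha)_{\alpha<\omega_1}$ whose left half $(a_\alpha)$ and right half $(b_\alpha)$ are towers, with $a_\alpha\cap b_\alpha=\emptyset$ for all $\alpha$. A set $z$ \emph{fills} it if $a_\alpha\subseteq^*z$ and $b_\alpha\cap z$ is finite for all $\alpha$. A \emph{gap} is a pre-gap that no set fills. A poset \emph{preserves} a gap if it forces that it remains a gap.

\begin{defi}
A tower $(a_\alpha)$ is \emph{Suslin} if every uncountable subset of $\omega_1$ contains $\alpha<\beta$ with $a_\alpha\subseteq a_\beta$. A gap $(a_\alpha,b_\alpha)$ is
\begin{enumerate}
\item an \emph{S-gap} if every uncountable subset of $\omega_1$ contains $\alpha<\beta$ with $a_\alpha\cap b_\beta=a_\beta\cap b_\alpha=\emptyset$;
\item a \emph{T-gap} if every uncountable subset of $\omega_1$ contains $\alpha<\beta$ with $a_\alpha\subseteq a_\beta$ and $b_\alpha\subseteq b_\beta$;
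\item \emph{Hausdorff} if there is an uncountable $\Gamma\subseteq\omega_1$ such that the set $\{\alpha\in\Gamma\cap\beta:a_\alpha\cap b_\beta\subseteq k\}$ is finite for all $\beta\in\Gamma$ and $k<\omega$.
\end{enumerate}
\end{defi}

In (3), the free set lemma lets us shrink $\Gamma$ so that $a_\alpha\cap b_\beta\ne\emptyset$ for all $\alpha<\beta$ in $\Gamma$. So a Hausdorff gap is not an S-gap, and its left half is not a Suslin tower.

\subsection{GN posets and P-ideals}
Let $\BB$ be a poset. A \emph{predense tree} is a nonempty $\cT\subseteq\BB^{<\omega}$, closed under initial segments, such that $\{w:\sigma^\frown w\in\cT\}$ is predense in $\BB$ for every $\sigma\in\cT$. If $\BB$ is ccc, every predense tree includes a countable one.

\begin{defi}
A ccc poset $\BB$ is a \emph{GN poset} if for every sequence $(\cT_n)_{n<\omega}$ of countable predense trees there are $\sigma_n\in\cT_n$ such that each $w\in\BB$ is compatible with a term of $\sigma_n$ for almost all $n$.
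\end{defi}

The name refers to the similar covering properties of Gerlits and Nagy \cite{GN}. We use the definition with arbitrary countable index sets. Taking $\cT_n=A_n^{<\omega}$, we see that from countable predense sets $A_n$ one can select finite subsets so that each condition is compatible with a member of almost all of them. If a product of two posets with greatest elements is GN, so are both factors. A GN poset stays GN in any extension with no new $\omega$-sequences of ordinals in which it stays ccc.

A \emph{P-ideal} on a set is an ideal of countable subsets that contains the finite sets and is $\sigma$-directed under $\subseteq^*$.

\begin{defi}
A P-ideal $J$ on $\omega_1$ is \emph{$\BB$-tall} if $\BB$ forces that every uncountable subset of $\omega_1$ has infinite intersection with a member of $J$. The principle $\PID(\BB)$ says that for every $\BB$-tall P-ideal $J$ on $\omega_1$ there is an uncountable set all of whose countable subsets are in $J$.
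\end{defi}

\begin{prop}\label{pseudo}
Let $\BB$ be a GN poset and let $Z_0\supseteq Z_1\supseteq\cdots$ be countable sets. If $w$ forces that $\dot\Gamma\cap Z_k$ is infinite for every $k$, then there is $X\subseteq Z_0$ such that $X\subseteq^*Z_k$ for all $k$ and $w$ forces that $\dot\Gamma\cap X$ is infinite.
\end{prop}

\begin{proof}
Removing finitely many points from each $Z_k$, assume $\bigcap_kZ_k=\emptyset$. Let $A_k$ be a maximal antichain each of whose members is incompatible with $w$ or forces a specified element of $Z_k$ into $\dot\Gamma$. Select finite subsets of the $A_k$ as above, and let $H_k\subseteq Z_k$ consist of the elements specified by the selected members of $A_k$. Then $w$ forces that $\dot\Gamma$ meets $H_k$ for infinitely many $k$. Take $X=\bigcup_kH_k$.
\end{proof}

The two ideals in the next proof are essentially those of \cite{AT}.

\begin{prop}\label{conseq}
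Let $\BB$ be a GN poset and assume $\PID(\BB)$.
\begin{enumerate}
\item Every gap preserved by $\BB$ is Hausdorff.
\item An Aronszajn tree to which $\BB$ adds no cofinal branch is not Suslin.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $(c_\alpha,d_\alpha)$ be the gap and put $W(\beta,k)=\{\alpha:c_\alpha\cap d_\beta\not\subseteq k\}$. Let $J$ consist of the countable $X\subseteq\omega_1$ for which there is $\beta$ with $X\subseteq^*W(\beta,k)$ for all $k$. Any larger ordinal is then also a witness. If $\beta$ is a witness for each $X_n$, it is one for $\bigcup_n(X_n\cap W(\beta,n))$. So $J$ is a P-ideal.

Let $\Gamma\subseteq\omega_1$ be uncountable in an extension by $\BB$. Let $z$ be the set of $n$ that belong to $c_\alpha$ for infinitely many $\alpha\in\Gamma$. Then $c_\alpha\subseteq z$ for all but countably many $\alpha\in\Gamma$. Since $z$ does not fill the gap, some $z\cap d_\beta$ is infinite. Hence there is $\delta<\omega_1$ such that $\Gamma$ has infinite intersection with each $Z_k=W(\beta,k)\cap\delta$. Proposition~\ref{pseudo} shows that $J$ is $\BB$-tall.

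Take the uncountable set given by $\PID(\BB)$. Choose in it an increasing sequence $(\gamma_\xi)_{\xi<\omega_1}$ such that $\gamma_\xi$ witnesses $\{\gamma_\eta:\eta<\xi\}\in J$. This sequence shows that the gap is Hausdorff.

(2) Let $R$ be the tree, and let $J$ consist of the countable subsets of $R$ that contain only finitely many predecessors of each node. For $0<\delta<\omega_1$, list $R_{\le\delta}$ as $\{t_i:i<\omega\}$, and let $Z^\delta_k$ be the set of nodes of $R_{<\delta}$ that lie below no $t_i$ with $i<k$. A subset of $R_{<\delta}$ is in $J$ exactly when it is almost contained in every $Z_k^\delta$. So $J$ is a P-ideal.

In an extension by $\BB$, an uncountable $\Gamma\subseteq R$ has no uncountable chain. By the Dushnik--Miller theorem it includes an infinite antichain. Thus for some $\delta$ it has infinite intersection with every $Z_k^\delta$, and $J$ is $\BB$-tall by Proposition~\ref{pseudo}. Now $\PID(\BB)$ gives an uncountable set in which each node has finitely many predecessors. Such a set is a countable union of antichains.
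\end{proof}

\subsection{Iterations adding no reals}
Given a poset $\QQ$, a \emph{model} is a countable $N\prec H_\theta$ with $\QQ\in N$, where $\theta$ is large and regular. A filter on $\QQ\cap N$ is \emph{$N$-generic} if it meets every dense set in $N$. Consider the following properties.
\begin{enumerate}[label=(\Roman*)]
\item $\QQ$ is $\alpha$-proper for all $\alpha<\omega_1$. That is, if $(N_\xi)_{\xi\le\alpha}$ is a continuous chain of models with $(N_\eta)_{\eta\le\xi}\in N_{\xi+1}$ for $\xi<\alpha$, then each $p\in\QQ\cap N_0$ has an extension that is $(N_\xi,\QQ)$-generic for all $\xi\le\alpha$.
\item $\QQ$ is complete for a simple, countably complete completeness system. That is, for each model $N$ and $p\in\QQ\cap N$, a fixed second order formula over $(N,\in,\QQ,p)$ assigns to each $c\subseteq N$ a set $A_c$ of $N$-generic filters containing $p$. Any countably many of the $A_c$ have a common element, and for some $c$ every member of $A_c$ has a lower bound in $\QQ$.
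\item If $h:N\to N'$ is an isomorphism of models with $h(\QQ)=\QQ$, then each $p\in\QQ\cap N$ belongs to an $N$-generic filter $G$ such that $G\cup h[G]$ has a lower bound.
\end{enumerate}
Property (III) implies the $\aleph_2$-properness isomorphism condition. We use the following results from \cite[V, \S7 and VIII, \S2]{Sh}; see also \cite{Ab}.

\begin{theo}[Shelah]\label{shelah}
Assume CH. A countable support iteration of length at most $\omega_2$ whose iterands are forced to satisfy {\rm(I)--(III)} is proper, has the $\aleph_2$-cc, and adds no $\omega$-sequences of ordinals.
\end{theo}

\section{Two gaps from $\diamondsuit$}\label{construction}

That $\diamondsuit$ gives an S-gap is known \cite{Dow}. We need gaps with additional structure, which we code by \emph{relations}, that is, subsets of $\omega\times2$. For a relation $y$ put
$$y(n)=\{i:(n,i)\in y\},\qquad y^l=y\setminus(l\times2).$$
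Two relations $y,y'$ \emph{clash} if $(n,i)\in y$ and $(n,1-i)\in y'$ for some $n,i$. Write $y\sqsubseteq y'$ if $y(n)=y'(n)$ for all $n\in\dom y$, and $y\sqsubseteq^*y'$ if this holds for almost all $n\in\dom y$.

Let $\vec v=(v_\alpha)_{\alpha<\omega_1}$ be a $\sqsubseteq^*$-increasing sequence of relations with coinfinite domains. Put
$$a_\alpha=\{n:v_\alpha(n)=\{1\}\},\qquad b_\alpha=\{n:v_\alpha(n)=\{0\}\},$$
and let $u_\alpha$ be the partial function $v_\alpha\restriction(a_\alpha\cup b_\alpha)$. Let $U$ be the family of relations almost contained in some $u_\alpha$. Let $\FF$ be the set of partial functions in $U$, ordered by reverse inclusion. Two conditions are compatible exactly when they do not clash. So if $(a_\alpha,b_\alpha)$ is a gap and $\FF$ is ccc, then it is an S-gap. We will often use that
\begin{equation}\label{tail}
\text{if $w\in\FF$ and $\delta<\omega_1$, then $v_\delta^l$ does not clash with $w$ for large $l$.}
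\end{equation}

\begin{defi}
A \emph{task} is a sequence $(\cD_l)_{l<\omega}$ of subsets of $U$ such that for all $l<\omega$ and $\beta<\omega_1$,
\begin{equation}\label{task}
\text{there is $y\in\cD_l$ such that $y^l$ does not clash with $u_\beta$.}
\end{equation}
It is \emph{met at $\delta$} if for infinitely many $l$ there is $y\in\cD_l$ with $y^l\subseteq v_\delta$. Suppose $(a_\alpha,b_\alpha)$ is a gap. We say that $\vec v$ has
\begin{enumerate}
\item \emph{type S} if every task is met at some $\delta$;
\item \emph{type T} if $v_\alpha=u_\alpha$ for all $\alpha$, and every task consisting of subsets of $\FF$ is met at some $\delta$.
\end{enumerate}
\end{defi}

A task met at $\delta$ is met at every larger ordinal.

\begin{prop}\label{exist}
Assume $\diamondsuit$ and let $\SS$ be a normal Suslin tree. There is a sequence $\vec v$ of either prescribed type such that $\SS\times\FF$ is a GN poset.
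\end{prop}

\begin{proof}
List $2^\omega$ as $\{f_\delta:0<\delta<\omega_1\}$. By $\diamondsuit$, fix countable sets $\cG_\delta$ such that for every $\cG\subseteq\SS\times\omega\times\mathcal P(\omega\times2)$ there are stationarily many countable $N\prec H_\theta$ with $\cG\cap N=\cG_{N\cap\omega_1}$. Let $v_0$ be a function with coinfinite domain taking both values infinitely often.

Suppose $\delta>0$ and $v_\alpha$ is defined for $\alpha<\delta$. For $r$ in the level $\SS_\delta$ put
$$\cD^r_l=\{y:(s,l,y)\in\cG_\delta\text{ for some }s<_\SS r\}.$$
Call $r$ \emph{active} if each $\cD^r_l$ satisfies \eqref{task} for all $\beta<\delta$, and each of its members is almost contained in some $u_\alpha$ with $\alpha<\delta$. For type T we also require these members to be functions.

We build relations $\emptyset=x_0\sqsubseteq x_1\sqsubseteq\cdots$ and integers $m_0<m_1<\cdots$. Each $x_k$ will satisfy $x_k\sqsubseteq^*v_\beta$ for some $\beta<\delta$, and $x_{k+1}$ will agree with $x_k$ below $m_k$. There are three kinds of steps.
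\begin{enumerate}[label=(\alph*)]
\item Given $\alpha<\delta$, choose $\beta\in[\alpha,\delta)$ and $l\ge m_k$ with $x_k^l\sqsubseteq v_\beta$. Put $x_{k+1}=x_k\cup v_\beta^l$.
\item Given an active $r$, choose $\beta<\delta$ and $l\ge m_k$ with $x_k^l\sqsubseteq v_\beta$. Take $y\in\cD^r_l$ as in \eqref{task} and put $x_{k+1}=x_k\cup y^l$.
\item Choose distinct $n_0,\dots,n_3\ge m_k$ outside $\dom x_k$. Add the pairs $(n_0,0)$, $(n_1,1)$ and $(n_2,1-f_\delta(n_2))$, and take $m_{k+1}>n_3$.
\end{enumerate}
In (b) nothing changes on $\dom x_k$: at a point with one value $y^l$ does not contain the other, and at a point with two values there is nothing to add. Also $x_{k+1}\sqsubseteq^*v_\alpha$ for any $\alpha\in[\beta,\delta)$ with $y\subseteq^*u_\alpha$.

Perform each of these countably many steps infinitely often and let $v_\delta=\bigcup_kx_k$. For type T all relations constructed are functions. By (a), the sequence is $\sqsubseteq^*$-increasing. By (c), $\dom v_\delta$ is coinfinite, $a_\delta$ and $b_\delta$ are infinite, and $u_\delta\not\subseteq^*f_\delta$. So the recursion produces a gap.

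Let $(\cD_l)$ be a task of the relevant kind. Let $\cG$ consist of the triples $(s,l,y)$ where $s$ is the root of $\SS$ and $y\in\cD_l$. Take $N$ containing $\vec v,\SS,\cG$ with $\cG\cap N=\cG_\delta$, where $\delta=N\cap\omega_1$. Every $r\in\SS_\delta$ is active and has $\cD_l^r=\cD_l\cap N$. By (b), the task is met at $\delta$. Thus $\vec v$ has the prescribed type.

\begin{claim}
$\SS\times\FF$ is ccc.
\end{claim}
\begin{proof}
Let $A$ be a maximal antichain. Let $\cG$ consist of the $(s,l,y)$ with $y\in\FF$ such that $(s,t\cup y^l)$ extends a member of $A$ for every $t\in2^l$. Fix $l$ and $\beta$. By extending once for each $t$, we see that for densely many $s\in\SS$ there is $y\supseteq u_\beta^l$ with $(s,l,y)\in\cG$.

Take $N$ and $\delta$ for this $\cG$ as before, with $A\in N$. Since $\SS$ is Suslin, the predecessors of any $r\in\SS_\delta$ meet every dense subset of $\SS$ in $N$. So every $r\in\SS_\delta$ is active. Consider a condition $(r',w)$ with $r'$ above some $r\in\SS_\delta$. By (b) and \eqref{tail}, there is $(s,l,y)\in\cG\cap N$ such that $s<_\SS r$ and $y^l$ does not clash with $w$. Choose $t\in2^l$ extending $w\restriction l$. Then $(s,t\cup y^l)$ is compatible with $(r',w)$ and extends a member of $A\cap N$. Hence $A\cap N$ is predense, and $A\subseteq N$.
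\end{proof}

Now let $(\cT_n)$ be countable predense trees in $\SS\times\FF$. Let $\{r_i:i<\omega\}$ be a level of $\SS$ above all nodes occurring in them. Let $\cD^n_l$ be the set of $y\in\FF$ for which there is $\sigma\in\cT_n$ such that
$$(r_i,t\cup y^l)\text{ extends a term of }\sigma\quad\text{for all }i\le n\text{ and }t\in2^l.$$
For fixed $n$ this is a task. Indeed, start with $y=u_\beta^l$ and $\sigma=\emptyset$, and treat the pairs $(i,t)$ in turn. Append to $\sigma$, within $\cT_n$, a condition $(s,w)$ compatible with $(r_i,t\cup y)$, and replace $y$ by $y\cup w^l$.

All these tasks are met at a single $\delta$. Choose $l_n\ge n$ and $y_n\in\cD^n_{l_n}$ with $y_n^{l_n}\subseteq v_\delta$, and let $\sigma_n$ be the corresponding sequence. Given $(s,w)$, choose $r_i$ comparable with $s$. By \eqref{tail}, $(s,w)$ is compatible with a term of $\sigma_n$ for all large $n\ge i$.
\end{proof}

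\begin{prop}\label{persist}
The sequence $\vec v$ keeps its type in every forcing extension with no new $\omega$-sequences of ordinals in which $\FF$ is ccc.
\end{prop}

\begin{proof}
The sets $U$ and $\FF$ do not change, and the gap is not filled. Let $(\cD_l)$ be a task of the relevant kind in the extension. It suffices to find, for each $l$, a countable subset of $\cD_l$ satisfying \eqref{task} for all $\beta$. These subsets then form a task in the ground model.

If there is no such subset, recursively choose $\beta_\xi$ and $y_\xi\in\cD_l$ for $\xi<\omega_1$ so that $u_{\beta_\xi}$ clashes with $y_\eta^l$ for all $\eta<\xi$, but not with $y_\xi^l$. The set of points at which $y_\xi^l$ has two values is finite and disjoint from $\dom u_{\beta_\xi}$. We may assume that it is a fixed set $F$. Then
$$w_\xi=u_{\beta_\xi}\cup\bigl(y^l_\xi\setminus(F\times2)\bigr)\in\FF.$$
Take $\eta<\xi$ with $w_\eta$ and $w_\xi$ compatible. Then $y_\eta^l$ does not clash with $u_{\beta_\xi}$, a contradiction.
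\end{proof}

\begin{prop}\label{typeT}
If $\vec v$ has type T, then $(a_\alpha,b_\alpha)$ is a T-gap.
\end{prop}

\begin{proof}
Let $\Gamma\subseteq\omega_1$ be uncountable. For a partial function $t$ from $l$ to $2$, put $\Gamma_{l,t}=\{\xi\in\Gamma:u_\xi\restriction l=t\}$. Let $\cD_l$ consist of the $y\in\FF$ with $y=y^l$ such that, for each $t$, either $u_\xi^l\subseteq y$ for some $\xi\in\Gamma_{l,t}$, or $y$ clashes with $u_\xi$ for all $\xi\in\Gamma_{l,t}$. Each $u_\beta^l$ extends to a member of $\cD_l$ in finitely many steps. So there are $\delta$, an infinite $L$, and $y_l\in\cD_l$ with $y_l\subseteq u_\delta$ for $l\in L$.

Fix a witness $\xi$ whenever the first alternative holds for $y_l$ and $t$. Take $\beta\in\Gamma$ above $\delta$ and all these witnesses, and take $l\in L$ with $u_\delta^l\subseteq u_\beta$. For $t=u_\beta\restriction l$ the second alternative fails. The witness $\xi<\beta$ satisfies $u_\xi\subseteq u_\beta$, as required.
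\end{proof}

\section{What the filling poset preserves}

For finite $F\subseteq\omega$, let $\pi_F$ be the automorphism of $\FF$ that changes the values of a condition at the points of $F$ in its domain. Two conditions $w_0,w_1$ take opposite values on a finite set $F$, and $\pi_F(w_0)$ is compatible with $w_1$. So the empty condition decides every statement with ground model parameters.

\begin{prop}\label{branch}
If $\FF$ is ccc, it adds no cofinal branch to an Aronszajn tree.
\end{prop}

\begin{proof}
Otherwise, let $\dot b$ be forced by the empty condition to be such a branch. By the ccc there is $\delta<\omega_1$ such that, for every finite $F$, it is forced that $\dot b$ and $\pi_F\dot b$ are equal if they agree at level $\delta$. Let $w$ decide the node of $\dot b$ at level $\delta$. If $F\cap\dom w=\emptyset$, then $\pi_F(w)=w$, and so $w\Vdash\pi_F\dot b=\dot b$.

Suppose that $w_i\le w$ forces $s_i\in\dot b$ for $i<2$. The set $F$ on which $w_0$ and $w_1$ take opposite values misses $\dom w$. Thus $\pi_F(w_0)$ also forces $s_0\in\dot b$. It is compatible with $w_1$, so $s_0$ and $s_1$ are comparable. The nodes forced into $\dot b$ by extensions of $w$ therefore form an uncountable chain in the ground model, a contradiction.
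\end{proof}

The next proposition is the reason for allowing two values in type S.

\begin{prop}\label{key}
Assume CH and suppose that $\vec v$ has type S. For every gap $(c_\alpha,d_\alpha)_{\alpha<\omega_1}$ there is a gap $(c_\alpha,e_\alpha)_{\alpha<\omega_1}$, with the same left half, that is preserved by $\FF$.
\end{prop}

\begin{proof}
We may assume that $\FF$ does not preserve $(c_\alpha,d_\alpha)$. Fix a name $\dot z$ that is forced by the empty condition to fill it.

Say that a relation $y$ \emph{reaches} a set $A\subseteq\FF$ \emph{from $l$} if for every $t\in2^l$ some member of $A$ is included in $t\cup y^l$. By \eqref{tail} we have the following.
\begin{itemize}
\item[$(*)$] For all $\delta<\omega_1$ and $w\in\FF$ there is $k$ such that, whenever $v_\delta$ reaches a set $A$ from some $l\ge k$, the condition $w$ is compatible with a member of $A$.
\end{itemize}
Define
\begin{align*}
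A_n&=\{w\in\FF:w\Vdash n\notin\dot z\},\\
Z(\delta,k)&=\{n:v_\delta\text{ reaches }A_n\text{ from some }l\ge k\},\\
E&=\{e\subseteq\omega:\exists\delta\ \forall k\ \ e\subseteq^*Z(\delta,k)\}.
\end{align*}
The sets $Z(\delta,k)$ decrease with $k$. If $\delta<\delta'$, then $Z(\delta,k)\subseteq Z(\delta',k)$ for large $k$. So $E$ is a P-ideal on $\omega$, as in Proposition~\ref{conseq}(1).

Each member of $E$ is almost disjoint from each $c_\alpha$. To see this, choose $w$ and $m$ with $w\Vdash c_\alpha\setminus m\subseteq\dot z$. For any $\delta$, the integer $k$ given by $(*)$ satisfies $Z(\delta,k)\cap c_\alpha\subseteq m$.

\begin{claim}
If it is forced that $c_\alpha\subseteq^*\dot x\subseteq\omega$ for all $\alpha$, then there is $e\in E$ such that $e\cap\dot x$ is forced to be infinite.
\end{claim}
\begin{proof}
For finite $H\subseteq\omega$ let $B_H=\{w:w\Vdash H\cap\dot x\ne\emptyset\}$. Let $\cD_l$ be the set of $y\in U$ for which there is a finite $H\subseteq\omega\setminus l$ such that $y$ reaches from $l$ the set $B_H$ and each $A_n$ with $n\in H$.

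We check that $(\cD_l)$ is a task. Fix $l$ and $\beta$, and put $w_t=t\cup u_\beta^l$ for $t\in2^l$. Consider the ground model sets
\begin{align*}
C&=\{n:w_t\Vdash n\in\dot z\text{ for some }t\in2^l\},\\
K_t&=\{n:\text{some extension of }w_t\text{ forces }n\in\dot x\}.
\end{align*}
The set $C$ is almost disjoint from every $d_\alpha$, being a finite union of sets with this property. Each $K_t$ almost contains every $c_\alpha$. Since $C$ does not fill the gap, $K_t\setminus C$ is infinite. Pick $n_t\ge l$ in $K_t\setminus C$ and let $H=\{n_t:t\in2^l\}$.

Each $w_t$ has an extension in $B_H$. As $H\cap C=\emptyset$, it also has an extension in $A_n$ for each $n\in H$. Choose these finitely many extensions, for all $t$, and let $y$ be their union. It need not be a function, but it belongs to $\cD_l$. All the chosen conditions extend $u_\beta^l$, so $y^l$ does not clash with $u_\beta$.

The task is met at some $\delta$. So there are an infinite $L$ and finite sets $H_l\subseteq\omega\setminus l$ for $l\in L$ such that $v_\delta$ reaches from $l$ the set $B_{H_l}$ and each $A_n$ with $n\in H_l$. Let $e=\bigcup_{l\in L}H_l$. Since $H_l\subseteq Z(\delta,k)$ for $l\ge k$, we have $e\in E$. By $(*)$, each condition is compatible with a member of $B_{H_l}$ for almost all $l\in L$. Hence $e\cap\dot x$ is forced to be infinite.
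\end{proof}

The claim for $\dot x=\check\omega$ shows that $E$ has an infinite member. By CH there is a tower $(e_\alpha)$ cofinal in $(E,\subseteq^*)$, and after finite changes $e_\alpha\cap c_\alpha=\emptyset$. By the claim and the homogeneity of $\FF$, no set in an extension by $\FF$ fills $(c_\alpha,e_\alpha)$.
\end{proof}

\section{Forcing the dichotomy}

In this section we prove Theorem~\ref{pid}.

\subsection{One step}
Fix a GN poset $\BB$ and a $\BB$-tall P-ideal $J$. We read a set $\cY\subseteq\BB\times J$ as a $\BB$-name for the set of those $Y$ such that $(w,Y)\in\cY$ for some $w$ in the generic filter. Call $\cY$ a \emph{promise} if it is forced to be cofinal in $(J,\subseteq^*)$. For $x\subseteq\omega_1$ put
$$\cY[x]=\{(w,Y)\in\cY:x\subseteq Y\}.$$
By the ccc, $J$ stays $\sigma$-directed after forcing with $\BB$. So in the extension, if a countable union of subsets of $J$ is cofinal, one of them is cofinal. It follows that for every promise $\cY$ and $X\in J$,
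\begin{equation}\label{cofinal}
\Vdash_\BB\ \cY[X\setminus F]\text{ is cofinal for some finite }F.
\end{equation}

\begin{defi}
The poset $\QQ=\QQ(J)$ consists of the pairs $p=(x_p,\cH_p)$, where $x_p\in J$ and $\cH_p$ is a countable set of promises. We let $q\le p$ if $x_q$ end-extends $x_p$, $\cH_p\subseteq\cH_q$, and $\cY[x_q\setminus x_p]\in\cH_q$ for all $\cY\in\cH_p$. We write $q\le_Xp$ if in addition $x_q\setminus x_p\subseteq X$.
\end{defi}

The order is transitive because $\cY[x][x']=\cY[x\cup x']$. Conditions with the same first coordinate are compatible.

\begin{prop}\label{step}
The poset $\QQ$ satisfies {\rm(I)--(III)}, forces that $\BB$ is ccc, and adds an uncountable set all of whose countable subsets are in $J$.
\end{prop}

\begin{proof}
Let $\cY$ be a promise. By \eqref{cofinal}, $\BB$ forces that the set of $\xi$ for which $\cY[\{\xi\}]$ is not cofinal has finite intersection with every member of $J$. By tallness this set is forced to be countable, and by the ccc it has a bound in the ground model. So for each $p$ and all large $\xi$ there is $q\le p$ with $x_q=x_p\cup\{\xi\}$. The union of the first coordinates of a generic filter is thus unbounded in $\omega_1$, with all proper initial segments in $J$. The last assertion will therefore follow from (I)--(III).

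We may assume that our models contain $\BB$ and $J$, since by elementarity they contain some pair giving rise to $\QQ$. Call $X\subseteq\omega_1$ \emph{large} for a model $N$ if $Y\subseteq^*X$ for all $Y\in J\cap N$. Finite intersections of large sets are large, and some member of $J$ is a large subset of $N\cap\omega_1$.

\begin{claim}\label{ext}
Let $X$ be large for $N$, let $p\in\QQ\cap N$, and let $D\in N$ be dense open in $\QQ\times\BB$. For every $w\in\BB$ there is $(q,w')\in D\cap N$ such that $q\le_Xp$ and $w'$ is compatible with $w$. In particular, every dense open subset of $\QQ$ in $N$ contains some $q\in N$ with $q\le_Xp$.
\end{claim}
\begin{proof}
Say that $s\in\BB$ \emph{rejects} $Y\in J$ if there is no $(q,s')\in D$ with $q\le_Yp$ and $s'\le s$. Call $s$ \emph{good} if there is $Y\in J$ such that no extension of $s$ rejects a cofinite subset of $Y$.

The good conditions are dense. Indeed, suppose that no extension of $s_0$ is good. Then
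$$\cY=\{(s,Y)\in\BB\times J:s\perp s_0\text{ or $s$ rejects }Y\}$$
is a promise. Choose $(q,s)\in D$ with $q\le(x_p,\cH_p\cup\{\cY\})$ and $s\le s_0$. Since $\cY[x_q\setminus x_p]$ is a promise, it has an element $(s_1,Y)$ with $s_1$ compatible with $s$. Then $s_1$ rejects $Y$. But $q\le_Yp$, and $(q,s')\in D$ for any common extension $s'$ of $s$ and $s_1$, a contradiction.

By the ccc there is a good $s\in N$ compatible with $w$. Let $Y\in N$ witness that $s$ is good. The set $Y\cap X$ is cofinite in $Y$, so it belongs to $N$. Hence
$$\{w'\le s:(q,w')\in D\text{ for some }q\le_{Y\cap X}p\}$$
belongs to $N$ and is dense below $s$. By the ccc again, it has a member $w'\in N$ compatible with $w$. Choose the corresponding $q$ in $N$.
\end{proof}

A \emph{control} for $N$ is a function $c$ assigning to each $p\in\QQ\cap N$ a large subset of $N\cap\omega_1$. For an $N$-generic filter $G$ let $x_G=\bigcup_{p\in G}x_p$. We say that $G$ \emph{obeys} $c$ if every member of $G$ has an extension $p\in G$ with $x_G\setminus x_p\subseteq c(p)$. There are then infinitely many such extensions, because $x_G$ is unbounded in $N\cap\omega_1$.

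Any countably many controls $c_i$ can be obeyed together. List the dense open subsets of $\QQ$ in $N$ as $(D_n)$. Starting from any $p_0\in\QQ\cap N$, use Claim~\ref{ext} to choose
\begin{equation}\label{fusion}
p_{n+1}\in D_n\cap N,\qquad p_{n+1}\le_{X_n}p_n,\qquad\text{where }X_n=\bigcap_{i,j\le n}c_i(p_j).
\end{equation}
The filter $G$ generated by any such sequence is $N$-generic, and satisfies $x_G\setminus x_{p_n}\subseteq c_i(p_n)$ whenever $i\le n$.

\begin{claim}\label{control}
Every model $N$ has a control $c_N$ such that each $N$-generic filter $G$ obeying $c_N$ has a lower bound with first coordinate $x_G$.
\end{claim}
\begin{proof}
Fix a large $X\subseteq N\cap\omega_1$ in $J$. List $\QQ\cap N$ without repetitions as $(q_n)$. List as $(r_i,\cY_i)$ the pairs with $r_i\in\QQ\cap N$ and $\cY_i\in\cH_{r_i}$. Let $I$ be the set of $(i,n)$ such that $i\le n$ and $q_n\le r_i$. For $(i,n)\in I$ the set $\cY_{i,n}=\cY_i[x_{q_n}\setminus x_{r_i}]$ is a promise. By \eqref{cofinal} there is a maximal antichain $A_{i,n}$ each of whose members forces, for a specified finite set $F$, that $\cY_{i,n}[X\setminus F]$ is cofinal.

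Since $\BB$ is GN, there are finite $B_{i,n}\subseteq A_{i,n}$ such that each condition is compatible with a member of $B_{i,n}$ for almost all $(i,n)\in I$. Obtain $c_N(q_n)$ from $X$ by removing the finitely many finite sets specified by members of the sets $B_{i,n}$ with $(i,n)\in I$.

Suppose $G$ obeys $c_N$. Then $x_G\subseteq x_p\cup X$ for some $p\in G$, so $x_G\in J$. If $r_i\in G$, there are infinitely many $n$ such that $(i,n)\in I$, $q_n\in G$ and $x_G\setminus x_{q_n}\subseteq c_N(q_n)$. For each of them, every member of $B_{i,n}$ forces that
$$\cY_i[x_G\setminus x_{r_i}]=\cY_{i,n}[x_G\setminus x_{q_n}]$$
is cofinal. The union of these sets $B_{i,n}$ is predense, so $\cY_i[x_G\setminus x_{r_i}]$ is a promise. The lower bound consists of $x_G$ and the promises $\cY_i$ and $\cY_i[x_G\setminus x_{r_i}]$ for $r_i\in G$.
\end{proof}

\emph{Property} (II). Since $J\cap N=\{x_p:p\in\QQ\cap N\}$, the notions of control and obedience are second order definable over $(N,\in,\QQ)$. Code a control by the set $\{(q,\xi):\xi\in c(q)\}\subseteq N$. If $c$ codes a control, let $A_c$ consist of the $N$-generic filters that contain $p$ and obey it. Otherwise let $A_c$ consist of all $N$-generic filters containing $p$. (To have the system defined on arbitrary countable structures, use the latter definition also when the last sentence of Claim~\ref{ext} fails for the structure.) Now (II) follows from \eqref{fusion} and Claim~\ref{control}.

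\emph{Property} (III). The isomorphism $h$ fixes every countable subset of $\omega_1$ in $N$. So $x_{h(p)}=x_p$ for $p\in\QQ\cap N$, and $J\cap N=J\cap N'$. Thus $c_{N'}\circ h$ is a control for $N$. Take $G\ni p$ obeying both it and $c_N$. Then $G$ and $h[G]$ have lower bounds with the same first coordinate, and these are compatible.

\emph{Property} (I). We show by induction on $\alpha$ that, for every $X$ large for $N_\alpha$, the required generic condition can be found $\le_Xp$. Carry out \eqref{fusion} in $N_\alpha$, with $p_0=p$, with the single control $c_{N_\alpha}$, and with $X_n\cap X$ in place of $X_n$. Claim~\ref{control} gives a lower bound $q\le_Xp$, which is generic for $N_\alpha$. This suffices when $\alpha=0$.

If $\alpha>0$, we insert additional extensions. Fix a nondecreasing sequence $(\alpha_n)$ cofinal in $\alpha$, constantly $\alpha-1$ if $\alpha$ is a successor, and put $\alpha_{-1}=-1$. Arrange that $D_n\in N_{\alpha_n+1}$. Suppose $p_n\in N_{\alpha_{n-1}+1}$. Choose $Y\in J\cap N_{\alpha_n+1}$ large for $N_{\alpha_n}$. The set $Y'=Y\cap X_n\cap X$ is cofinite in $Y$, so it too is in $N_{\alpha_n+1}$ and is large for $N_{\alpha_n}$. By induction and elementarity, there is $p'\le_{Y'}p_n$ in $N_{\alpha_n+1}$ that is generic for every $N_\xi$ with $\alpha_{n-1}<\xi\le\alpha_n$. By Claim~\ref{ext}, choose $p_{n+1}\le_{X_n\cap X}p'$ in $D_n\cap N_{\alpha_n+1}$. The lower bound is now generic for the whole chain.

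\emph{Preservation of the ccc.} Let $\dot A$ be a $\QQ$-name for a maximal antichain of $\BB$, let $p_0\in\QQ$, and take a model $N$ containing both. For $p\in\QQ\cap N$ and $X$ large, let $\cT(p,X)$ consist of the $\sigma\in(\BB\cap N)^{<\omega}$ such that some $q\le_Xp$ in $N$ forces all terms of $\sigma$ into $\dot A$. This is a countable predense tree, by Claim~\ref{ext} applied to the dense open set
$$\{(q,w):q\Vdash a\in\dot A\text{ for some }a\ge w\}.$$
Consider the countably many triples $(p,X,n)$ in which $p\in\QQ\cap N$, $n<\omega$, and $X$ is a finite intersection of values of $c_N$. Select $\sigma(p,X,n)\in\cT(p,X)$ as in the definition of a GN poset. Carry out \eqref{fusion} for $c_N$, arranging also that $p_{n+1}$ forces the terms of $\sigma(p_n,X_n,n)$ into $\dot A$. These terms together form a countable predense set. So a lower bound of the $p_n$ forces that $\dot A$ is countable.
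\end{proof}

\subsection{The iteration}

\begin{prop}\label{limit}
Let $\BB$ be a GN poset and let $\PP_\lambda$ be a countable support iteration of proper posets, of limit length $\lambda$. Suppose that each $\PP_\gamma$ with $\gamma<\lambda$ adds no $\omega$-sequences of ordinals and forces that $\BB$ is ccc. Then $\PP_\lambda$ forces that $\BB$ is ccc.
\end{prop}

\begin{proof}
Let $\dot A$ name a maximal antichain of $\BB$ and let $p\in\PP_\lambda$. Take a countable $N\prec H_\theta$ containing these objects and the iteration, and take $0=\gamma_0<\gamma_1<\cdots$ cofinal in $N\cap\lambda$. For each countable predense tree $\cT\in N$ and each $n$, select $\sigma(\cT,n)\in\cT$ so that every element of $\BB$ is compatible with a term of $\sigma(\cT,n)$ for almost all pairs $(\cT,n)$.

We construct $(N,\PP_{\gamma_n})$-generic conditions $q_n$ with $q_{n+1}\restriction\gamma_n=q_n$, and $\PP_{\gamma_n}$-names $\dot p_n$, such that $\dot p_0$ names $p$ and
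$$q_n\Vdash\dot p_n\in\PP_\lambda\cap N\text{ and }\dot p_n\restriction\gamma_n\in\dot G_{\gamma_n}.$$
Work in $V[G]$, where $G\ni q_n$ is $\PP_{\gamma_n}$-generic. Consider the $\sigma\in\BB^{<\omega}$ for which some $r\le p_n$ with $r\restriction\gamma_n\in G$ forces all terms of $\sigma$ into $\dot A$. They form a predense tree. Indeed, given such an $r$ and $w\in\BB$, densely many extensions of $r$ force into $\dot A$ a specified condition compatible with $w$, and by genericity one of them has its restriction in $G$.

This tree belongs to $N[G]$. Since $\BB$ is ccc in $V[G]$, it has a countable predense subtree $\cT_n\in N[G]$. No $\omega$-sequences were added, so $\cT_n\in N[G]\cap V=N$. By elementarity, there is a witness $p_{n+1}\le p_n$ for $\sigma(\cT_n,n)$ in $N[G]\cap V=N$. Let $\dot p_{n+1}$ name it. The extension lemma for proper iterations (see \cite{Ab}) gives an $(N,\PP_{\gamma_{n+1}})$-generic $q_{n+1}$ that restricts to $q_n$ and forces $\dot p_{n+1}\restriction\gamma_{n+1}$ into the generic filter.

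As in the proof that properness is preserved, $\bigcup_nq_n$ forces every $\dot p_n$ into the generic filter: the $p_n$ decrease and have supports included in $N$. So it forces that $p$ is in the generic filter and that $\dot A$ contains the terms of all the $\sigma(\dot\cT_n,n)$. These form a countable predense set, so it forces that $\dot A$ is countable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{pid}]
Define a countable support iteration of length $\omega_2$. At stage $\gamma$ a bookkeeping function supplies a name for a family $J$ of countable subsets of $\omega_1$. Force with $\QQ(J)$ if $J$ is a $\BB$-tall P-ideal, and trivially otherwise.

By induction on $\gamma\le\omega_2$, the poset $\PP_\gamma$ is proper and $\aleph_2$-cc, adds no $\omega$-sequences of ordinals, and forces that $\BB$ is ccc, hence GN. This follows from Theorem~\ref{shelah} and Propositions~\ref{step} and~\ref{limit}. Each iterand has size at most $2^{\aleph_1}$. Counting names shows, in the same induction, that $\PP_\gamma$ has a dense subset of size at most $\aleph_2$ and preserves GCH.

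In the final model, a P-ideal $J$ on $\omega_1$ is a subset of the ground model set $[\omega_1]^{\le\omega}$, which has size $\aleph_1$. By the $\aleph_2$-cc it appears at an intermediate stage, and the bookkeeping can be arranged to consider it at some later stage. If $J$ is $\BB$-tall in the final model, it is a $\BB$-tall P-ideal at that stage, since a condition and a name refuting tallness would still do so in the final model. Thus $\QQ(J)$ was used, and $\PID(\BB)$ holds.
\end{proof}

\section{T-gaps vs S-gaps under CH}

We start with a model of GCH and $\diamondsuit$, and fix a normal Suslin tree $\SS$. For a sequence $\vec v$ given by Proposition~\ref{exist}, the posets $\SS\times\FF$, $\FF$ and $\SS$ are GN and have size $\aleph_1$.

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\vec v$ of type S. Let $\BB$ be $\FF$ or $\SS\times\FF$, and pass to the extension given by Theorem~\ref{pid}. No reals were added and $\FF$ is ccc, so $(a_\alpha,b_\alpha)$ is an S-gap. By Proposition~\ref{persist}, $\vec v$ still has type S.

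Let $(c_\alpha)$ be a half of a gap. Interchanging the halves if necessary, Proposition~\ref{key} gives a gap $(c_\alpha,e_\alpha)$ preserved by $\FF$. This gap is preserved by $\BB$. Indeed, if $\BB=\SS\times\FF$, then $\SS$ is still Suslin after forcing with $\FF$, and so adds no further reals. By Proposition~\ref{conseq}(1), $(c_\alpha,e_\alpha)$ is Hausdorff. Hence $(c_\alpha)$ is not a Suslin tower, and there are no T-gaps.

If $\BB=\SS\times\FF$, then $\SS$ is a Suslin tree in this model. If $\BB=\FF$, there are no Suslin trees by Propositions~\ref{branch} and~\ref{conseq}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{six}]
Apply Theorem~\ref{pid} with $\BB$ chosen as follows.
\begin{center}
\begin{tabular}{l|l|l}
 & no Suslin tree & a Suslin tree\\ \hline
no S-gap & trivial & $\SS$\\
an S-gap, no T-gap & $\FF$, type S & $\SS\times\FF$, type S\\
a T-gap & $\FF$, type T & $\SS\times\FF$, type T
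\end{tabular}
\end{center}
In the last column $\SS$ stays ccc, hence Suslin. In the other column there are no Suslin trees, by Propositions~\ref{branch} and~\ref{conseq}(2). In the first row $\BB$ adds no reals, so all gaps are Hausdorff by Proposition~\ref{conseq}(1). The second row is Theorem~\ref{main}. In the third row $(a_\alpha,b_\alpha)$ is a T-gap by Propositions~\ref{persist} and~\ref{typeT}.
\end{proof}

\begin{rem}
In the models of Theorem~\ref{main}, every gap is either Hausdorff or filled by $\FF$. So a single ccc poset fills all S-gaps. By \cite[Theorem~1.2]{LT} these models have no 3-capturing construction scheme. Thus GCH, a Suslin tree and an S-gap together do not imply that such a scheme exists.
\end{rem}

\end{document}
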